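\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\nm[1]{\lVert #1\rVert}
\newcommand\claim[2]{\medskip\noindent{\bf Claim #1.} {\em #2}}

\begin{document}

\title{A Short Proof that Medium-Sized Subsets Give Large Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be subsets of $\Z_p$ whose sizes are of order $n$ and add up to
at most $(1-\beta)p$. Bollob\'as, Leader and Tiba proved that the
Cauchy--Davenport bound $|A|+|B|-1$ is already attained by the sum of some $c_1$
points of $A$ and some $c_2$ points of $B$, provided only that $c_1c_2\ge cn$ for
a suitable constant $c$. We give a short proof of this theorem. It quotes nothing
beyond the Cauchy--Davenport inequality and Freiman's $2.4$ theorem, and it gives
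a constant $c$ that is polynomial in the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. By the theorem of Cauchy~\cite{Cauchy} and
Davenport~\cite{Dav}, non-empty sets $A,B\subset\Z_p$ have at least
$\min(p,|A|+|B|-1)$ distinct sums. Bollob\'as, Leader and Tiba~\cite{BLT1}
discovered that very few of the pairs in $A\times B$ are needed to witness this:
if $|A|=|B|\le p/3$, say, then boundedly many translates of $A$ by points of $B$
suffice. Fox, Luo, Pham and Zhou~\cite{FLPZ} showed that three translates suffice
when $|A|=|B|$ is at most a small multiple of $p$.

In a second paper~\cite{BLT2}, Bollob\'as, Leader and Tiba thinned out both sets
at once. Our aim is to give a simple proof of their main result, which is the
following theorem apart from the explicit value of $c$.

\begin{theorem}\label{main}
Given $\alpha,\beta>0$, put $c=10^{52}\min(\alpha,\beta)^{-16}$. Suppose that
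$A,B\subset\Z_p$ are non-empty, with $\alpha|B|\le|A|\le\alpha^{-1}|B|$ and
$|A|+|B|\le(1-\beta)p$. If $c_1\le|A|$ and $c_2\le|B|$ are positive integers with
$c_1c_2\ge c\max(|A|,|B|)$, then $|A'+B'|\ge|A|+|B|-1$ for some $A'\subset A$ of
size $c_1$ and some $B'\subset B$ of size $c_2$.
\end{theorem}

The proof in~\cite{BLT2} rests on three substantial results: Shao's almost-all
version of the Balog--Szemer\'edi--Gowers theorem~\cite{Shao}, which comes from
the arithmetic removal lemma, an inverse theorem of Grynkiewicz~\cite{Gry}, and a
technical theorem from~\cite{BLT1}. The first is iterated to prove a sampling
theorem for general abelian groups. Once $A$ and $B$ are known to be close to
intervals, the ends of the intervals are adjusted and the points outside them are
treated in several classes. We shall need none of these three results, nor the
sampling theorem, and we make no adjustment of the ends. The explicit constant is
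a by-product; it gives an upper bound in the problem, raised in~\cite{BLT2}, of
how $c$ depends on $\alpha$ and $\beta$.

From now on we write $\gamma=\min(\alpha,\beta)$ and $n=\max(|A|,|B|)$, so that
our standing assumptions are
\begin{equation}\label{standing}
0<\gamma\le1,\qquad \gamma n\le|A|,|B|\le n,\qquad |A|+|B|\le(1-\gamma)p.
\end{equation}
The whole argument is organised around the number of pairs that a set
$S\subset\Z_p$ misses,
\[
m(S)=|\{(a,b)\in A\times B:\ a+b\notin S\}|.
\]
If $m(S)$ is large then a random sample from $A$ and $B$ produces many sums
outside $S$. If it is small then our main tool applies. This is a stability
theorem which also says that the exceptional points are `expensive': each of them
lies in many missed pairs.

\begin{theorem}\label{stab}
Assume \eqref{standing}, put $\delta=10^{-5}\gamma^2$, and let
$n\ge10^3\delta^{-2}$. Suppose that $S\subset\Z_p$ satisfies $|S|\le|A|+|B|$ and
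$m(S)\le10^{-4}\delta^4n^2$. Then there are arithmetic progressions $I$ and $J$
with the same common difference, and sets $A_0\subset A\cap I$ and
$B_0\subset B\cap J$, such that
\begin{enumerate}
\item[(i)] each of $A\setminus A_0$, $I\setminus A_0$, $B\setminus B_0$ and
$J\setminus B_0$ has at most $\gamma n/100$ points;
\item[(ii)] if $S'\supset S$ and $|S'|\le|A|+|B|$ then
$m(S')\ge\delta^2n\max(|A\setminus A_0|,|B\setminus B_0|)$.
\end{enumerate}
\end{theorem}

Results of the same type as (i) were proved by Mazur~\cite{Maz} for a single
dense set in $\Z_p$, by Shao and Xu~\cite{SX} in $\Z$, and by Tao~\cite{Tao} in
compact connected abelian groups; see also \cite[Theorem 6]{BLT2}. Our proof
follows Tao's general plan, which is to shrink one of the sets, identify the small
set, and transfer its structure back. We work with the function
$t\mapsto|(S+t)\setminus S|$. Its subadditivity goes back to Erd\H{o}s and
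Heilbronn~\cite{EH}, and it was used as a pseudometric in related inverse problems
by Jing and Tran~\cite{JT}.

Two further ideas are borrowed. Growing a sumset greedily until it captures most
pairs is a device of Fox, Luo, Pham and Zhou~\cite{FLPZ}. Adding the largest fibre
of $A$ modulo $d$ to a few points from each fibre of $B$, and then supplying the
last $d$ sums one at a time, comes from~\cite{BLT2}. The main saving here is that
the fibre construction is not required to reach the bound. It is allowed to fall
short, as long as the shortfall is matched by missed pairs, and a second greedy
run then repairs all the defects together.

Section 2 states the two classical theorems that we quote. Theorem~\ref{stab} is
proved in Section 3 and Theorem~\ref{main} in Section 4, and Section 5 mentions
some open problems.

\medskip
An {\em interval} is a set of consecutive elements of $\Z$ or $\Z_p$. A {\em fibre}
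mod $d$ of a set of integers is its intersection with a residue class mod $d$, and
may be empty. To {\em dilate} is to multiply all the subsets of $\Z_p$ under
discussion by the same non-zero element; this affects none of our hypotheses or
conclusions. We have not tried to optimise the constants.

\section{Prerequisites}

Both results below are proved in Chapter 2 of Nathanson's book~\cite{Nat}. The
first is the Cauchy--Davenport inequality.

\begin{theorem}\label{CD}
If $X,Y\subset\Z_p$ are non-empty then $|X+Y|\ge\min(p,|X|+|Y|-1)$.
\end{theorem}

The second is Freiman's $2.4$ theorem~\cite{Fre}.

\begin{theorem}\label{Freiman}
If $X\subset\Z_p$ satisfies $|X|<p/35$ and $|X+X|<2.4|X|-3$, then $X$ is contained
in an arithmetic progression with at most $|X+X|-|X|+1$ terms.
\end{theorem}

\section{Proof of Theorem \ref{stab}}

For a fixed set $S\subset\Z_p$, write
\[
\nm t=|(S+t)\setminus S|=|S|-|S\cap(S+t)|=\tfrac12|(S+t)\,\triangle\,S|.
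\]
The last expression shows that $\nm{t+t'}\le\nm t+\nm{t'}$, and that $\nm t$ does
not change if $S$ is replaced by its complement.

Here is an outline of the proof. The Dyson transform turns $(A,B)$ into a pair
$(X,Y)$ with $X$ small. Almost all translates $x+Y$ with $x\in X$ nearly fill $S$,
so almost all of $X$ has diameter at most about $|X|$ with respect to
$\nm{\cdot}$. By the next lemma, this part of $X$ has doubling close to $2$, and
so Theorem~\ref{Freiman} applies to it. It follows that $S$ is close to a
progression, and from this we read off the structure of $A$ and $B$.

\begin{lemma}\label{diam}
Let $\sigma=\min(|S|,p-|S|)$ and $0<\rho<\sigma/22$. If $E\subset\Z_p$ satisfies
$\nm{x-x'}\le\rho$ for all $x,x'\in E$, then $|E|\le1.1\rho+1$.
\end{lemma}

\begin{proof}
We may assume that $|S|=\sigma\le p/2$. Suppose that $|E|>1.1\rho+1$. By
Theorem~\ref{CD}, the $j$-fold sumset of $E-E$ has at least $\min(p,2.2j\rho)$
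elements $t$, and they all have $\nm t\le j\rho$. Taking $j=\lceil y/\rho\rceil$,
we see that for each real $y>0$ at least $\min(2\sigma,2.2y)$ elements have
$\nm t\le y+\rho$. Therefore
\begin{align*}
\sigma^2=\sum_t|S\cap(S+t)|=\sum_t(\sigma-\nm t)
&=\int_0^\sigma|\{t:\nm t\le x\}|\,dx\\
&\ge\int_0^{\sigma-\rho}\min(2\sigma,2.2y)\,dy
=\tfrac{12}{11}\sigma^2-2\sigma\rho,
\end{align*}
contradicting $\rho<\sigma/22$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Call a pair $(X,Y)$ of subsets of $\Z_p$ {\em admissible} if $|X|+|Y|=|A|+|B|$,
$|X|\ge\delta^2n$, and at most $m(S)$ pairs in $X\times Y$ have their sum outside
$S$. Both $(A,B)$ and $(B,A)$ are admissible. Fix an admissible pair with $r=|X|$
as small as possible. Then
\[
1000\le\delta^2n\le r\le|Y|,\qquad |S|/2\le|Y|\le2n,\qquad Y\ne\Z_p,\qquad
m(S)\le10^{-4}r^2.
\]

\claim{A}{We have $r\le6\delta n$.}

\begin{proof}
For $e\in\Z_p$, consider the Dyson transform $X_e=X\cap(Y-e)$, $Y_e=Y\cup(X+e)$,
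which has $|X_e|+|Y_e|=|X|+|Y|$. Send $(x,y)\in X_e\times Y_e$ to itself if
$y\in Y$, and to $(y-e,x+e)$ otherwise. This is a sum-preserving map into
$X\times Y$. It is injective, because the first coordinate of the image lies in
$Y-e$ in the first case and not in the second. So $(X_e,Y_e)$ is admissible
whenever $|X_e|\ge\delta^2n$, and the minimality of $r$ shows that
\begin{equation}\label{dich}
|(X+e)\cap Y|\ge\delta^2n\quad\text{implies}\quad X+e\subset Y.
\end{equation}

Let $Q$ be the number of solutions of $x+y=x'+y'$ with $x,x'\in X$ and
$y,y'\in Y$. At least half of the pairs in $X\times Y$ have their sum in $S$, so
the Cauchy--Schwarz inequality gives $Q\ge(r|Y|/2)^2/|S|\ge r^2|Y|/8$. On the
other hand,
\begin{align*}
Q&=\sum_e|(X+e)\cap Y|^2\le r|Y|\max_e|(X+e)\cap Y|,\\
Q&=\sum_t|X\cap(X+t)|\,|Y\cap(Y+t)|\le r|Y|+|Y|^2\max_{t\ne0}|X\cap(X+t)|.
\end{align*}
Hence there are $e$ and $t\ne0$ with $|(X+e)\cap Y|\ge r/8$ and
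$|X\cap(X+t)|\ge r^2/(32n)$. If $r>6\delta n$ then both bounds exceed $\delta^2n$.
Repeated use of \eqref{dich} now shows that $Y$ contains $X+e$, then $X+e+t$, then
$X+e+2t$, and so on. Thus $Y=\Z_p$, a contradiction.
\end{proof}

From here on we freely use the bounds $1000\le r\le6\cdot10^{-5}\gamma^2n$ and
$n\le p$.

\claim{B}{We have $|S|\ge|A|+|B|-2r$. Moreover, after dilating, there is a
positive integer $w$ such that $\nm w\le1.05w$, and $\nm t\le2.04r$ for all
integers $0\le t<w$.}

\begin{proof}
Let $X_0$ be the set of $x\in X$ with $|(x+Y)\setminus S|\le r/100$. As
$m(S)\le10^{-4}r^2$, we have $|X_0|\ge0.99r$. In particular $X_0$ is non-empty, so
$|S|\ge|Y|-r/100\ge|A|+|B|-2r$. This and \eqref{standing} give
$\min(|S|,p-|S|)\ge\gamma n$.

If $x,x'\in X_0$ then $(S-x)\cap(S-x')$ contains all but at most $r/50$ points of
$Y$, so
\begin{equation}\label{close}
\nm{x-x'}\le|S|-|Y|+r/50\le1.02r.
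\end{equation}
Lemma~\ref{diam}, with $E=X_0+X_0$ and $\rho=2.04r$, now yields
$|X_0+X_0|\le2.25r<2.4|X_0|-3$. By Theorem~\ref{Freiman}, $X_0$ lies in a
progression with at most $1.26r+1$ terms. After dilating, $X_0$ is therefore a
translate of a subset of $\{0,1,\dots,w\}$ containing $0$ and $w$, where
$0.99r-1\le w\le1.26r$. By \eqref{close}, $\nm w\le1.02r\le1.05w$.

If $0\le t\le0.7r$ then $X_0$ and $X_0+t$ lie in an interval with at most
$1.96r+1<2|X_0|$ points. So they meet, and $\nm t\le1.02r$ by \eqref{close}. Every
integer $0\le t<w$ is a sum of two such integers.
\end{proof}

\claim{C}{There is an interval $K\subset\Z_p$ with $|S\,\triangle\,K|\le21r$.}

\begin{proof}
Put $g(x)=\sum_{t=0}^{w-1}1_S(x+t)$. Call $x$ {\em high} if $g(x)\ge0.8w$ and
{\em low} if $g(x)\le0.2w$. Since $g(x+1)-g(x)=1_S(x+w)-1_S(x)$, the total
variation of $g$ around $\Z_p$ is $2\nm w\le2.1w$. Four points that were high,
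low, high, low in cyclic order would force a variation of at least $2.4w$. Hence
some interval $K$ contains all the high points and none of the low points. Every
$x\in S\,\triangle\,K$ has $|g(x)-w1_S(x)|\ge0.2w$, and so
\[
0.2w\,|S\,\triangle\,K|\le\sum_x|g(x)-w1_S(x)|\le\sum_{t=0}^{w-1}2\nm t\le4.08rw.
\qedhere
\]
\end{proof}

We can now define
\[
A_0=\{a\in A:|(a+B)\setminus S|\le3r\},\qquad
B_0=\{b\in B:|(A+b)\setminus S|\le3r\}.
\]
As $m(S)\le10^{-4}r^2$, these sets omit at most $r\le\gamma n/100$ points of $A$
and of $B$. If $S'$ is as in (ii) then $|S'\setminus S|\le2r$ by Claim B, so each
point of $A\setminus A_0$ or $B\setminus B_0$ lies in at least $r\ge\delta^2n$
pairs missed by $S'$. This proves (ii). What remains of (i) follows from the next
claim and its counterpart for $B_0$, whose proof is the same.

\claim{D}{The set $A_0$ lies in an interval $I$ with
$|I\setminus A_0|\le\gamma n/100$.}

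\begin{proof}
The interval $F=\Z_p\setminus K$ has $|F|\ge p-|A|-|B|-21r\ge\gamma p/2$. For
$a\in A_0$ we have $|B\cap(F-a)|\le3r+|S\setminus K|\le24r$. Put $U=F-A_0$, and
take a minimal family of intervals $F-a$, $a\in A_0$, that covers $U$. No point is
in three of them, so there are at most $2p/|F|\le4/\gamma$ of them. Hence
$|B\cap U|\le96r/\gamma<|B|$. It follows that $U\ne\Z_p$, and that
\[
|U|\le p-|B|+96r/\gamma\le|F|+|A|+21r+96r/\gamma\le|F|+|A_0|+118r/\gamma.
\]
Let $g_1\ge g_2\ge\cdots$ be the sizes of the maximal intervals in
$\Z_p\setminus A_0$. Then
\[
|U|=|A_0|+\sum_{i\ge1}\min(g_i,|F|-1),
\]
and $g_1\ge|F|$ because $U\ne\Z_p$. Thus
$\sum_{i\ge2}\min(g_i,|F|-1)\le118r/\gamma+1\le\gamma n/100$. Since
$\gamma n/100<|F|-1$, this says that $\sum_{i\ge2}g_i\le\gamma n/100$, and we may
take $I$ to be the complement of the largest of these intervals.
\end{proof}

This completes the proof of Theorem~\ref{stab}.
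\end{proof}

\section{Proof of Theorem \ref{main}}

We first sketch the argument. One round of random sampling adds about $m(S)/n$ new
sums to a set $S$. So if $S$ is $\Delta$ short of our target, and a large constant
number of rounds do not reach the target, then on the way we meet a set $S'$ for
which $m(S')$ is a tiny multiple of $\Delta n$. We use this twice. Starting from
the empty set, it produces a set to which Theorem~\ref{stab} applies. We then add
the sums from a fibre construction, and start again. This time the shortfall is
accounted for by exceptional points of $A$ and $B$ and by uncovered sums with many
representations. Each of these is responsible for a constant times $n$ missed
pairs, so $m(S')$ cannot be tiny after all.

Our first lemma describes one round of sampling.

\begin{lemma}\label{sample}
Let $u\le|A|$ and $v\le|B|$ be positive integers with $n/2\le uv\le n$. For every
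$S\subset\Z_p$ there are $A'\subset A$ and $B'\subset B$, of sizes $u$ and $v$,
with $|(A'+B')\setminus S|\ge m(S)/(4n)$.
\end{lemma}

\begin{proof}
Choose $A'$ and $B'$ independently and uniformly at random, and put
$q=uv/(|A||B|)$, so that $1/(2n)\le q\le1/\min(|A|,|B|)$. Suppose that $z$ has
$\nu$ representations as $a+b$ with $a\in A$ and $b\in B$; then $\nu q\le1$. Each
representation lies in $A'\times B'$ with probability $q$. Two of them differ in
both coordinates, so both lie in $A'\times B'$ with probability at most $q^2$.
Hence
\[
\mathbb P(z\in A'+B')\ge\nu q-\tbinom\nu2q^2\ge\nu q/2\ge\nu/(4n).
\]
Now sum over $z\notin S$.
\end{proof}

The second lemma is the fibre construction. It says that the Cauchy--Davenport
bound would be reached, up to an error of $d$, if we could add a fixed proportion,
less than $1$, of certain popular sums. Throughout this section $C=18/\gamma$.

\begin{lemma}\label{fibre}
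Let $I,J\subset\Z$ be intervals with $\gamma n/2\le|I|,|J|\le2n$, and let
$A_0\subset I$ and $B_0\subset J$ each omit at most $\gamma n/100$ points of their
interval. Let $d\le\gamma n/20$ be a positive integer. Then there are sets
$X\subset A_0$, $B'\subset B_0$ and $W\subset I+J$, with $|X|\le2n/d+1$ and
$|B'|\le Cd$, such that each point of $W$ is the sum of at least $\gamma n/40$
pairs in $A_0\times B_0$, and $T=X+B'$ satisfies
\begin{equation}\label{credit}
|T|+(1-1/C)\,|W\setminus T|\ge|A_0|+|B_0|-d.
\end{equation}
\end{lemma}

\begin{proof}
Form $P$ by deleting $h=\lfloor\gamma n/20\rfloor$ points from each end of $I$,
and let $W=P+J$. If $x\in P$ and $y\in J$ then $(x-i,y+i)\in I\times J$ for at
least $\min(h+1,|J|)\ge\gamma n/20$ integers $i$. At most $\gamma n/50$ of these
pairs lie outside $A_0\times B_0$, so $W$ has the required property.

Let $X$ be a largest fibre of $A_0$ mod $d$, so that $|A_0|/d\le|X|\le|I|/d+1$,
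and let $R$ be the fibre of $P$ in the same residue class. Then $R$ is a
progression of common difference $d$, with
$\max R-\min R\ge|P|-2d\ge\gamma n/4$. Cut $J$ into at most $9/\gamma$ intervals
of diameter at most $\gamma n/4$. From each of them, put into $B'$ the first and
the last point of every fibre of $B_0$ that meets it.

Let $Y$ be any one of the $d$ fibres of $B_0$, and put $Y'=Y\cap B'$. Then
$|Y'|\le C$, and so $|B'|\le Cd$. Let $W_Y$ be the fibre of $W$ whose residue is
the sum of the residues of $X$ and $Y$; the corresponding fibre of $T$ is $X+Y'$.
It is enough to prove that
\begin{equation}\label{onefibre}
|X+Y'|+(1-1/C)\,|W_Y\setminus(X+Y')|\ge|X|+|Y|-1,
\end{equation}
since summing over the $d$ fibres gives \eqref{credit}.

Suppose first that $Y$ is non-empty. Then $Y'$ contains $\min Y$ and $\max Y$.
Also $R+Y'=R+Y$, because each point of $Y$ lies weakly between two points of $Y'$
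that differ by at most $\max R-\min R$. Let $X_-$ and $X_+$ be the parts of $X$
below and above $R$, and let $H=R\setminus X$. The set $(X\cup H)+Y'$ contains the
three disjoint sets $X_-+\min Y$, $R+Y$ and $X_++\max Y$. As
$|R+Y|\ge|R|+|Y|-1$, the set $M=(H+Y')\setminus(X+Y')$ satisfies
\[
|X+Y'|+|M|=|(X\cup H)+Y'|\ge|X|+|H|+|Y|-1.
\]
Since $|H|\ge|M|/C$ and $M\subset W_Y\setminus(X+Y')$, this gives
\eqref{onefibre}.

If instead $Y$ is empty, we note that
\[
d\,|W_Y|\ge|W|-d=|I|+|J|-2h-1-d\ge|I|+\gamma n/4\ge(1+\gamma/8)|I|.
\]
As $(1-\gamma/18)(1+\gamma/8)\ge1$, we get $(1-1/C)|W_Y|\ge|I|/d\ge|X|-1$, which
is \eqref{onefibre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=10^{-5}\gamma^2$ and $k=\lceil10^5\delta^{-4}\rceil$, so that
$c\ge64k^2$. By symmetry we may assume that $c_1\ge c_2$. From $c_1c_2\ge cn$ we
get $n\ge c_2\ge c$ and $c_1\ge\sqrt{cn}$. Put
\[
v=\big\lfloor\min\big(c_2/(4k),\sqrt n\big)\big\rfloor,\qquad
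u=\lfloor n/v\rfloor.
\]
Then $1\le v\le u$ and $n/2\le uv\le n$. Also $v\le c_2/(4k)$, and
$u\le\max(8kn/c_2,2\sqrt n)\le c_1/(4k)$.

Say that a set has {\em cost at most $j$} if it is contained in $A'+B'$ for some
$A'\subset A$ and $B'\subset B$ with $|A'|\le ju$ and $|B'|\le jv$. Cost is
subadditive under unions. It suffices to find a set of cost at most $4k$ with at
least $|A|+|B|-1$ points, as we may then enlarge $A'$ and $B'$ to sizes $c_1$ and
$c_2$. Suppose that there is no such set. By Theorem~\ref{CD} we have
$|A+B|\ge|A|+|B|-1$, and any $v$ points of $A+B$ form a set of cost at most $1$.
Hence every set of cost at most $3k$ has fewer than $N=|A|+|B|-v$ points.

Given a set $S$ of cost at most $j\le2k$, enlarge it $k$ times in succession by
means of Lemma~\ref{sample}. Fewer than $N-|S|$ points are gained in all, so one
of the rounds gains fewer than $(N-|S|)/k$. The set $S'\supset S$ at the start of
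that round has cost at most $j+k$, and
\begin{equation}\label{greedy}
m(S')\le4n(N-|S|)/k.
\end{equation}

Applying this to the empty set, we obtain a set $S_0$ of cost at most $k$ with
$m(S_0)\le8n^2/k\le10^{-4}\delta^4n^2$. Let $I$, $J$, $A_0$ and $B_0$ be given by
Theorem~\ref{stab} for $S_0$, and dilate so that $I$ and $J$ are intervals. By (i)
we have $\gamma n/2\le|I|,|J|\le2n$ and $|I|+|J|\le|A|+|B|+\gamma n/50\le p$. So
we may regard $I$, $J$ and $I+J$ as intervals of integers, and apply
Lemma~\ref{fibre} with $d=v\le\sqrt n\le\gamma n/20$ to obtain $W$ and $T=X+B'$.
Here $|X|\le5u$ and $|B'|\le Cv$, so $T$ has cost at most $k$.

The set $S_1=S_0\cup T$ has cost at most $2k$, so $\Delta=N-|S_1|$ is positive. By
\eqref{greedy} there is a set $S_2\supset S_1$ of cost at most $3k$ with
$m(S_2)\le4n\Delta/k$. Write
\[
\ell=|A\setminus A_0|+|B\setminus B_0|,\qquad
\mu_1=|W\setminus S_1|,\qquad \mu_2=|W\setminus S_2|.
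\]
The left side of \eqref{credit} increases when points are added to $T$, and the
right side is $N-\ell$. Therefore $\Delta\le\ell+(1-1/C)\mu_1$. We also have
$\mu_1-\mu_2\le|S_2|-|S_1|<\Delta$. Together these give
\[
\Delta\le C(\ell+\mu_2).
\]
Now $\ell\le2m(S_2)/(\delta^2n)$ by Theorem~\ref{stab}(ii). Each point of
$W\setminus S_2$ is the sum of at least $\gamma n/40\ge\delta^2n$ pairs, so
$\mu_2\le m(S_2)/(\delta^2n)$. Hence
\[
\Delta\le\frac{3C\,m(S_2)}{\delta^2n}\le\frac{216}{\gamma\delta^2k}\,\Delta<\Delta.
\]
This contradiction proves Theorem~\ref{main}.
\end{proof}

\section{Open problems}

The exponent $16$ in Theorem~\ref{main} is presumably far from the truth. Our
argument also treats $\alpha$ and $\beta$ alike, although they play different
roles.

\medskip
\noindent{\bf Question 1.} {\em What is the order of magnitude of the least $c$ in
Theorem~\ref{main} as $\alpha\to0$ with $\beta$ fixed, and as $\beta\to0$ with
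$\alpha$ fixed?}

\medskip
Bollob\'as, Leader and Tiba~\cite{BLT2} asked whether $\beta$ can be dispensed
with when $|A|=|B|$ and $c_1=c_2$. Our proof does not decide this, as
Theorem~\ref{stab} needs the complement of $S$ to be large. A weaker form of their
question is the following.

\medskip
\noindent{\bf Question 2.} {\em When $|A|=|B|$ and $c_1=c_2$, does
Theorem~\ref{main} hold with $c=O(\log(2/\beta))$?}

\end{document}
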